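\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ty}{\mathbf t}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{On the representatives of a type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nart says that two types over a discrete valued field are equivalent if and only if they have the same order function, and if and only if they have the same representatives. We give a short proof. Apart from the identities defining the residual polynomial operator, it needs only Euclidean division and the ultrametric inequality. It involves no completion, no roots of polynomials and no comparison of MacLane chains.

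\medskip
\noindent\textsc{R\'esum\'e.}
D'apr\`es un th\'eor\`eme de Nart, la classe d'\'equivalence d'un type est caract\'eris\'ee par sa fonction d'ordre, et aussi par l'ensemble de ses repr\'esentants. Nous en donnons une preuve courte, fond\'ee sur la division euclidienne et l'in\'egalit\'e ultram\'etrique.
\end{abstract}

\maketitle

\section{Introduction}

Ore's work on prime ideal decomposition showed how to read $p$-adic factorizations from Newton polygons and residual polynomials \cite{Ore}. MacLane removed Ore's regularity hypothesis by means of inductive valuations, which he built on $K[x]$ for any discrete valued field $(K,v)$ \cite{ML1,ML2}. Montes later encoded these valuations, together with residual polynomials of higher order, in finite lists of data called \emph{types} \cite{Mo}. The relation between the two approaches was worked out in \cite{Rid,gen}, in the language of graded algebras used by Vaqui\'e \cite{Vaq}.

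A type $\ty$ specifies a valuation $\mu_\ty$ and a maximal ideal $\LL_\ty$ in the degree-zero part of its graded algebra. Types with the same pair $(\mu_\ty,\LL_\ty)$ are called \emph{equivalent}. A type also has an order function $\ord_\ty$ on $K[x]$ and a set $\Rep(\ty)$ of \emph{representatives}. Nart proved that each of these two objects is a complete invariant of the equivalence class \cite[Thm.~4.1]{Nart}. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

In \cite{Nart}, the invariance of $\ord_\ty$ is obtained by following the residual polynomial operators through all changes of MacLane chain. To recover $\mu_\ty$ from $\Rep(\ty)$, one adjoins a root of a representative to the completion of $K$, and studies the totally ordered set of valuations lying below the resulting pseudo-valuation. The shortest earlier proof that we know is due to Moraes de Oliveira and Nart \cite[Thm.~3.12]{MN}. It draws on the general theory of key polynomials and their residual ideals, and on a lemma which compares, over a henselian field, two valuations with a common key polynomial \cite[Lem.~3.11]{MN}.

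We need none of these results. The proof rests on two observations. First, the pair $(\mu_\ty,\ord_\ty)$ is a valuation with values in the lexicographic product $\Q\times\Z$. The terms of an expansion in powers of a representative $\phi$ have pairwise different values for it, and this gives at once what we need to know about $\phi$. Second, the set $\Rep(\ty)$ tells us whether $\mu_\ty(g)>\mu_\ty(\phi)$, for any \emph{product} $g$ of polynomials of degree less than $\deg\phi$. Testing products of the form $ca^nb$ then yields the equality of the two valuations.

The paper is organized as follows. Section \ref{secTypes} contains the definitions and the identities that we take from the literature. Section \ref{secRankTwo} studies the valuation $(\mu_\ty,\ord_\ty)$, and section \ref{secEquiv} proves the theorem. Section \ref{secExample} gives an example.

We close with some remarks on the origin of the ingredients. Refining a valuation by a place of its residue field is a classical construction, and its link with tangent directions in a tree of valuations appears in \cite[App.~B]{FJ}. The description of $\ord_\ty$ as a multiplicity in the graded algebra is found in \cite[Cor.~1.14]{gen}. The statements of Lemma \ref{reps} are known facts on key polynomials \cite{ML1,Rid,gen}; we derive them afresh so that no work is left in the references. The idea of testing a perturbation $\phi+a$ of a representative comes from the last step of Nart's proof. What we add is the treatment of these facts through a single valuation, and the product argument of section \ref{secEquiv}, which replaces the comparison of valuations through a root of $\phi$. As a by-product, the proof is valid over arbitrary valued fields, henselian or not.

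\section{Types over a discrete valued field}\label{secTypes}

Throughout, $v\colon K^*\to\Z$ is a discrete valuation on a field $K$. Every valuation takes the value $\infty$ at $0$, and $\deg 0=-\infty$.

\subsection{Graded algebras and key polynomials}
Let $\mu$ be a $\Q$-valued valuation on $K(x)$ extending $v$. Its graded algebra is the domain
$$
\G=\bigoplus\nolimits_{\alpha}\PP_\alpha/\PP_\alpha^+,
$$
where $\PP_\alpha$ and $\PP^+_\alpha$ consist of the $g\in K[x]$ with $\mu(g)\ge\alpha$ and $\mu(g)>\alpha$, respectively. For $g\ne0$, let $H(g)$ be the class of $g$ in degree $\mu(g)$. Every nonzero homogeneous element of $\G$ has this form. The map $H$ is multiplicative, and
\begin{equation}\label{sum}
H(g+h)=\begin{cases}
H(g),&\text{if }\mu(g)<\mu(h),\\
H(g)+H(h),&\text{if }\mu(g)=\mu(h)=\mu(g+h).
\end{cases}
\end{equation}
We write $\Delta$ for the degree-zero part of $\G$. Taking degree-zero components shows that $\xi\G\cap\Delta=\xi\Delta$ for all $\xi\in\Delta$.

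A monic $\phi\in K[x]$ is a \emph{key polynomial} for $\mu$ if $H(\phi)$ is a prime element of $\G$ which divides no $H(g)$ with $0\le\deg g<\deg\phi$. Its \emph{residual ideal} is $\RR_\mu(\phi)=H(\phi)\G\cap\Delta$.

\subsection{Types and residual polynomials}
In a type of order $r\ge0$,
$$
\ty=(\psi_0;(\phi_1,\lambda_1,\psi_1);\dots;(\phi_r,\lambda_r,\psi_r)),
$$
the pairs $(\phi_i,\lambda_i)$ describe a MacLane chain from the Gauss valuation $\mu_0$ to a $\Q$-valued valuation $\mu=\mu_\ty$ extending $v$ \cite[Sec.~4.2]{Nart}. The construction of the chain will play no role. We use only that it provides a field $\F_r\subset\Delta$, an element $y_r\in\Delta$, a homogeneous element $x_r\in\G$, a homogeneous unit $p_r\in\G$, and a \emph{residual polynomial operator} $R_r\colon K[x]\to\F_r[y]$, with the following properties \cite[Sec.~1.4 and Thms.~1.9--1.11]{gen}.

\begin{itemize}
\item[(a)] $\Delta=\F_r[y_r]$, and $y_r$ is transcendental over $\F_r$.
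\item[(b)] $x_r^{e_r}=y_rp_r^{h_r}$ for some integers $e_r\ge1$ and $h_r$.
\item[(c)] For every nonzero $g\in K[x]$ there are integers $s\ge0$ and $u$ such that
$$H(g)=x_r^{s}\,p_r^{u}\,R_r(g)(y_r).$$
If $r=0$, then $s=0$.
\end{itemize}

These identities underlie the statement of the theorem itself: (c) defines $R_r$, and (a) makes the ideal $\LL_\ty$ below maximal. They concern a single chain and say nothing about how two types are related.

By the definition of a type, $\psi_r\in\F_r[y]$ is monic and irreducible, and $\psi_r\ne y$ if $r>0$.

\begin{definition}
The ideal, the order function and the set of representatives of $\ty$ are
\begin{gather*}
\LL_\ty=\psi_r(y_r)\Delta,\qquad \ord_\ty(g)=\ord_{\psi_r}R_r(g),\\
\Rep(\ty)=\{\phi\mid \phi\text{ is a key polynomial for $\mu_\ty$ and }\RR_{\mu_\ty}(\phi)=\LL_\ty\}.
\end{gather*}
We write $\ty\equiv\ty^*$ if $\mu_\ty=\mu_{\ty^*}$ and $\LL_\ty=\LL_{\ty^*}$.
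\end{definition}

In \cite{Nart}, equivalence is phrased with the multiple of $\mu_\ty$ whose value group is $\Z$. This makes no difference, since $\mu_\ty$ is the only multiple of that valuation which extends $v$.

\section{The rank-two valuation of a type}\label{secRankTwo}

Fix a type $\ty$, and put $\mu=\mu_\ty$ and $\xi=\psi_r(y_r)$, so that $\LL_\ty=\xi\Delta$. Order $\Q\times\Z$ lexicographically and define
$$
w(g)=(\mu(g),\ord_\ty(g))\in\Q\times\Z\quad\text{for }g\ne0,\qquad w(0)=\infty.
$$

\begin{proposition}\label{ranktwo}
The map $w$ is a valuation on $K[x]$. Moreover, for every nonzero $g\in K[x]$:
\begin{enumerate}
\item $\ord_\ty(g)$ is the largest $n$ such that $H(g)\in\xi^n\G=\LL_\ty^n\G$.
\item There exists $b\in K[x]$ with $w(b)=(\mu(g),0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R_r(g)=\psi_r^nQ$ with $\psi_r\nmid Q$. By (c),
$$
H(g)=\xi^n\eta,\qquad \eta=x_r^sp_r^uQ(y_r).
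$$
Since $Q$ is invertible modulo $\psi_r$, the element $Q(y_r)$ is invertible modulo $\xi$. If $r>0$, the same is true of $y_r$, hence of $x_r$ by (b). If $r=0$, then $s=0$. Thus $\eta$ is a unit in the ring $\G/\xi\G$, which is nonzero because $\xi\G\cap\Delta=\LL_\ty\ne\Delta$. As $\G$ is a domain, this proves (1). It also proves $w(gh)=w(g)+w(h)$, since a product of units is a unit. The element $\eta$ is homogeneous of degree $\mu(g)$, so any $b$ with $H(b)=\eta$ satisfies (2).

It remains to show that $w(g)\le w(h)$ implies $w(g+h)\ge w(g)$. This is clear if $\mu(g+h)>\mu(g)$. Otherwise, \eqref{sum} shows that $H(g+h)$ is either $H(g)$, or $H(g)+H(h)$ with $\ord_\ty(h)\ge\ord_\ty(g)=n$. In both cases it is divisible by $\xi^n$.
\end{proof}

In particular, nonzero constants have order zero. Also, $\xi$ is a prime element of $\G$: it is enough to test this on homogeneous elements, where it follows from the additivity of $\ord_\ty$.

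Choose $z\in K[x]$ with $H(z)=\xi$, so that $w(z)=(0,1)$. Let $m\ge1$ be the least degree of a nonzero polynomial of positive order, and let $S\ne\emptyset$ be the set of monic polynomials of degree $m$ and positive order.

\begin{lemma}\label{reps}
Take $\phi\in S$, and let $g=\sum_sa_s\phi^s$, with $\deg a_s<m$, be the $\phi$-expansion of a nonzero $g\in K[x]$.
\begin{enumerate}
\item $w(g)=\min_s w(a_s\phi^s)$. If $\ord_\ty(g)=0$, then $w(g)=w(a_0)$.
\item $S=\{\phi+a\mid \deg a<m,\ \mu(a)>\mu(\phi)\}$.
\item $\ord_\ty(\phi)=1$ and $\Rep(\ty)=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero term $a_s\phi^s$ has order $s\ord_\ty(\phi)$. Hence the nonzero terms have pairwise different $w$-values, and only $a_0$ can have order zero. This proves (1). By (1), $\phi+a$ has positive order if and only if $w(\phi)<w(a)$, that is, $\mu(\phi)<\mu(a)$. This proves (2).

Write $z=q\phi+a$ with $\deg a<m$. By (1), $w(a)\ge(0,1)$. Since $a$ vanishes or has order zero, $\mu(a)>0$, and so $\xi=H(q)H(\phi)$. As $\xi$ also divides $H(\phi)$, we get $\ord_\ty(\phi)=1$ and $H(\phi)\G=\xi\G$. Thus $H(\phi)$ is prime, it divides $H(g)$ only if $\deg g\ge m$, and $\RR_\mu(\phi)=\xi\Delta$. In other words, $\phi\in\Rep(\ty)$.

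Conversely, if $\chi\in\Rep(\ty)$, then the prime $H(\chi)$ divides the prime $\xi$, so they are associates. Hence $\chi$ has positive order and no nonzero polynomial of smaller degree does. That is, $\chi\in S$.
\end{proof}

So the representatives are the monic polynomials of least degree with order one. The introduction of \cite{Nart} also asks them to have integral coefficients. This gives the same set, because all key polynomials for $\mu$ have integral coefficients \cite[Cor.~1.10]{Rid}; we shall not use this fact.

\section{Equivalence of types}\label{secEquiv}

\begin{theorem}[Nart]\label{main}
Let $\ty$, $\ty^*$ be types over $(K,v)$. Each of the following statements implies the other two.
\begin{enumerate}
\item $\ty\equiv\ty^*$.
\item $\ord_\ty=\ord_{\ty^*}$.
\item $\Rep(\ty)=\Rep(\ty^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{ranktwo} expresses $\ord_\ty$ in terms of $(\mu_\ty,\LL_\ty)$, and Lemma \ref{reps} expresses $\Rep(\ty)$ in terms of $\ord_\ty$. Thus (1) implies (2), and (2) implies (3).

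Assume (3), and write $\mu=\mu_\ty$, $\mu^*=\mu_{\ty^*}$. Fix a common representative $\phi$, and put $m=\deg\phi$, $\gamma=\mu(\phi)$, $\gamma^*=\mu^*(\phi)$. Lemma \ref{reps} applies to $\phi$ for both types.

Let $g$ be a product of nonzero polynomials of degree less than $m$. It has order zero for both types, so its remainder $a_0$ modulo $\phi$ satisfies $\mu(a_0)=\mu(g)$ and $\mu^*(a_0)=\mu^*(g)$. Asking whether $\phi+a_0$ is a representative, we obtain from Lemma \ref{reps} that
\begin{equation}\label{test}
\mu(g)\le\gamma\iff\mu^*(g)\le\gamma^*.
\end{equation}

By Proposition \ref{ranktwo}(2), there is a polynomial $b$ with $\mu^*(b)=\gamma^*$ and $\ord_{\ty^*}(b)=0$. Replacing $b$ by its remainder modulo $\phi$, we may assume that $\deg b<m$. By \eqref{test}, $\mu(b)\le\gamma$.

Now take any nonzero $a\in K[x]$ with $\deg a<m$. Choose an integer $n\ge1$ and $c\in K^*$ such that $v(c)=-n\mu(a)$. Then
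$$
\mu(ca^nb)=\mu(b)\le\gamma,\qquad \mu^*(ca^nb)=\gamma^*+n\bigl(\mu^*(a)-\mu(a)\bigr),
$$
and \eqref{test} gives $\mu^*(a)\le\mu(a)$. For $a=b$ this yields $\gamma^*\le\mu(b)\le\gamma$.

Hence $\mu^*\le\mu$ on every term $a\phi^s$ of a $\phi$-expansion, and therefore on all of $K[x]$, by Lemma \ref{reps}(1). By symmetry, $\mu=\mu^*$. Finally, $\LL_\ty=\RR_\mu(\phi)=\LL_{\ty^*}$.
\end{proof}

\begin{remark}
We never used that $v$ is discrete or has rank one. Let $(K,v)$ be any valued field, with value group $\Gamma$, and let $\mu$ be a $\Gamma\otimes\Q$-valued extension of $v$ to $K(x)$ which admits key polynomials. By \cite[Secs.~1.2, 1.4]{MN}, properties (a), (b), (c) hold for $\mu$, with suitable homogeneous units in place of the powers of $p_r$ (and without the clause on $r=0$). Sections \ref{secRankTwo} and \ref{secEquiv} then apply unchanged, with $\Gamma\otimes\Q$ in place of $\Q$. So the theorem holds for all pairs formed by such a valuation and the ideal attached to a monic irreducible polynomial $\psi\ne y$.
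\end{remark}

\section{An example}\label{secExample}

Let $v$ be the $p$-adic valuation on $\Q$, with $p$ odd. The types
\begin{align*}
\ty&=(y;(x,1,y-1);(x-p,1,y-1)),\\
\ty^*&=(y;(x-p+p^2,2,y-2))
\end{align*}
have different orders and share no level beyond $\psi_0$. Their generators of degree zero, each in its own graded algebra, are
$$
y_2=H(x-p)H(p)^{-2},\qquad y_1^*=H(x-p+p^2)H(p)^{-2}.
$$
The initial term of $\phi=x-p-p^2$ is $H(p)^2(y_2-1)$ for $\ty$, and $H(p)^2(y_1^*-2)$ for $\ty^*$. Thus $\phi$ has value $2$ and order $1$ for both types. By Lemma \ref{reps},
$$
\Rep(\ty)=\{\phi+a\mid a\in\Q,\ v(a)\ge3\}=\Rep(\ty^*),
$$
and Theorem \ref{main} shows that $\ty\equiv\ty^*$.

The same set shows why the condition $\psi_r\ne y$ cannot be dropped, a point already made in \cite{MN}. Consider the valuation
$$
\mu'\Bigl(\sum\nolimits_sa_s\phi^s\Bigr)=\min\nolimits_s\{v(a_s)+5s/2\}.
$$
The key polynomials for $\mu'$ having the same residual ideal as $\phi$ are the $\phi+a$ with $v(a)>5/2$. They form the set $\Rep(\ty)$ again, although $\mu'\ne\mu_\ty$. This residual ideal is generated by $H(\phi)^2H(p)^{-5}$, so it corresponds to the excluded polynomial $\psi=y$. Accordingly, the polynomial $b$ in the proof of Theorem \ref{main} does not exist for $\mu'$: no constant has value $5/2$.

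\noindent{\footnotesize Section and statement numbers in \cite{Rid,gen,MN,Nart} refer to the arXiv versions.}

\end{document}
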